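\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,booktabs,longtable,hyperref}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Central squares and the modular isomorphism problem]
{Central squares and\\ the modular isomorphism problem:\\ groups of order $64$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Margolis and Sakurai proved that a group of order dividing $64$ is determined
by its group algebra over any commutative ring in which $2$ is not invertible.
They settled the cases left open by the known invariants with Gr\"obner basis
computations. We give a simpler proof, in which all these cases are settled by
hand by looking at squares in the group algebra.
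\end{abstract}

\maketitle

\section{Introduction}

The Modular Isomorphism Problem is the question whether a finite $p$-group can
be recovered from its group algebra over a field of characteristic $p$. The
answer is negative for some groups of order $512$ \cite{GMR}. Many positive
results rest on arguments that work only over the prime field, so extending
them to other coefficients is a separate problem \cite{AllFields}. For order
$64$ this was done by Margolis and Sakurai \cite{Geometric}.

\begin{main}[Margolis--Sakurai]\label{main}
Let $G$ be a group whose order divides $64$, and let $R$ be a commutative
unital ring with $2\notin R^\times$. Then every group $H$ with $RG\cong RH$ as
unital $R$-algebras is isomorphic to $G$.
\end{main}

Their proof, the only one we know of, has two steps. The first runs through the
list of groups of order $64$ and applies published theorems and numerical
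invariants. It leaves $18$ pairs, and the difficulty lies in these. The second
step encodes homomorphisms between truncated group algebras by polynomial
equations in up to $45$ variables and decides radical membership by computer.
The hardest pair takes about three hours.

We replace the whole second step by a short argument. The idea is that the sums
of the coefficients of $x^2$ over conjugacy classes can be read off from $x$
and the squaring map of the group. If $x^2$ is central, a calculation with a
subgroup of index $2$ shows that most contributions to these sums vanish. The
surviving ones record which generators of the group have equal squares. The
argument works directly over any field of characteristic $2$ and needs no
algebraic geometry.

We keep the first step. Its data are routine functions of finite groups,
tabulated by machine in \cite{Geometric}. We print all the values needed, but
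have rederived them only for the groups treated in the body of this paper.
Nothing else from \cite{Geometric} is used.

Section~\ref{sec:approach} contains the two tools, and
Section~\ref{sec:illustration} shows them at work on the first pair.
The remaining groups are treated in Section~\ref{sec:64}.
The first step is carried out in Appendix~\ref{sec:data}.

\section{Approach by central squares}\label{sec:approach}

Throughout, $F$ is a field of characteristic $2$, $G$ is a finite $2$-group
with Frattini subgroup $\Phi$, and $A=FG$. The augmentation ideal $\Delta$ is
the radical of $A$, so it is preserved by isomorphisms. Put
$V=\Delta/\Delta^2$. We write $\bar x$ for the image in $V$ of $x\in\Delta$,
and $\bar g$ for the image of $1+g$ when $g\in G$. The map $g\mapsto\bar g$
induces an isomorphism $F\otimes G/\Phi\cong V$, and $\bar x=\sum x_g\bar g$
for $x=\sum x_gg\in\Delta$.

For $x\in A$ and $S\subseteq G$ put
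\[
 x(S)=\sum_{g\in S}x_g,\qquad \sqrt S=\{g\in G\mid g^2\in S\}.
\]
The span $[A,A]$ of the elements $xy+yx$ consists of those $x$ with $x(S)=0$
for every conjugacy class $S$. The ideal $[A,A]A$ consists of those $x$ with
$x(S)=0$ for every coset $S$ of $G'$.

The first tool is a classical formula of Brauer \cite{Brauer}. If $S$ is a
union of conjugacy classes, then
\begin{equation}\label{eq:square}
 x^2(S)=x(\sqrt S)^2 .
\end{equation}
Indeed, $gh\in S$ if and only if $hg\in S$, so the terms with $g\ne h$ in
$\sum_{gh\in S}x_gx_h$ cancel in pairs. Applying the formula twice gives
\begin{equation}\label{eq:fourth}
 x^4(S)=x(\{g\in G\mid g^4\in S\})^4 .
\end{equation}

The second tool is the following lemma.

\begin{lem}\label{lem:key}
Let $M$ be an abelian subgroup of index $2$ in $G$, and let $x\in A$ satisfy
$x(G\setminus M)\neq0$.
\begin{enumerate}
\item Every element of $A$ commuting with $x$ lies in $Z(A)+Z(A)x$.
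\item Assume that $x^2$ is central. Let $S$ be a union of non-central conjugacy
classes contained in a coset $gG'\subseteq M$. If $4$ divides $|S|$, or if
$gG'$ meets $Z(G)$, then $x(S)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $t\in G\setminus M$. Conjugation by $t$ is an automorphism $r\mapsto r'$
of $FM$ of order at most $2$, and its fixed elements are central in $A$. Write
$x=p+qt$ with $p,q\in FM$. By assumption $q$ has non-zero augmentation, so it
is a unit.

(1) Any $y\in A$ can be written as $y=r+fqt$ with $r,f\in FM$, and then
\[
 xy+yx=qq'(f+f')t^2+q\bigl(r+r'+f(p+p')\bigr)t .
\]
If this vanishes, then $f$ and $r+fp$ are fixed by $t$, and $y=(r+fp)+fx$.

(2) The component of $x^2$ in $(FM)t$ is $(p+p')qt$. It commutes with every
$m\in M$, whence $(p+p')(m+m')=0$. The elements $m^{-1}m'$ generate $G'$, so
the coefficients of $p+p'$ have a constant value $\delta$ on $gG'$. The set $S$
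consists of $|S|/2$ classes $\{m,m'\}$, and $x_m+x_{m'}=\delta$ for each of
them. Hence $x(S)=(|S|/2)\delta$. Finally, if $gG'$ contains a central element
$m$, then $\delta=x_m+x_m=0$.
\end{proof}

When $M$ has index $2$ but is not abelian, we apply (2) to the image of $x$ in
$F[G/M']$. Both hypotheses on $x$ pass to this image.

\section{Illustration: the two-generated pair}\label{sec:illustration}

We name groups of order $64$ by their numbers in the Small Groups Library. The
end of Appendix~\ref{sec:data} explains why our presentations cover the
required groups. The groups $13$ and $14$ are
\[
 \gen{a,b,t\mid a^4=b^8=1,\ a^b=a^t=a^{-1},\ b^t=ab^{-1},\ t^2=z},
\]
with $z=b^4$ and $z=a^2b^4$, respectively. In both cases $z$ is central.

\begin{lem}\label{lem:13}
The groups $13$ and $14$ have non-isomorphic group algebras over $F$.
\end{lem}

\begin{proof}
For the group $13$ we have $(1+t)^2=(1+b)^4$. So there are
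$x\in\Delta\setminus\Delta^2$ and $y\in A$ such that $x^2=y^4$ is central.
Suppose that such $x$ and $y$ exist for the group $14$.

The element $t$ inverts $\Phi=\gen a\times\gen{b^2}$, and $(tb)^2=za$. With
$S=ab^2\gen{a^2,b^4}$ we find
\[
 \sqrt{\{b^{\pm2}\}}=b\Phi,\qquad
 \sqrt{\{za^{\pm1}\}}=tb\Phi,\qquad
 \sqrt{\{z\}}=t\Phi\cup S .
\]
The only fourth powers in $G$ are $1$, $a^2$ and $b^4$. Therefore
\eqref{eq:square} and \eqref{eq:fourth} give
\[
 x(b\Phi)=x(tb\Phi)=0,\qquad x(t\Phi)=x(S).
\]
Since $\bar x\ne0$, it follows that $x(t\Phi)\ne0$. Thus $x(G\setminus M)\ne0$
for $M=\gen{a,b}$. Modulo $M'=\gen{a^2}$, the set $S$ becomes a class of length
$2$ in the derived subgroup. Lemma~\ref{lem:key}(2) gives $x(S)=0$, a
contradiction.
\end{proof}

\section{Groups of order 64}\label{sec:64}

Over $\FF_2$ the problem for order $64$ was solved by computer by Wursthorn
\cite{Wursthorn}, and again by Eick \cite{Eick}. Hertweck and Soriano \cite{HS}
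gave a theoretical treatment, also over $\FF_2$. We need the statement for
every field $F$ of characteristic $2$.

\begin{prop}\label{prop:field}
If $|G|$ divides $64$ and $H$ is a group with $FG\cong FH$, then $G\cong H$.
\end{prop}

By Appendix~\ref{sec:data}, it suffices to separate the groups within each of
the sets
\begin{equation}\label{eq:sets}
\begin{gathered}
 \{13,14\},\quad\{238,239\},\quad\{65,70\},\quad\{104,105\},\\
 \{142,155,157,159\},\quad\{143,156,158,160\},\quad\{167,173,176\},\\
 \{168,175,179,180,181\},\quad\{172,182\}.
\end{gathered}
\end{equation}
These contain the $18$ pairs of \cite{Geometric}, together with some further
pairs which need no extra argument. The first set is done. The next three
consist of groups of class two, and the last five belong to a single family.

\subsection{Groups of class two}

Let $\gen{a,b}$ and $\gen{c,t}$ be quaternion groups of order $8$. The group
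$239$ is their direct product. The group $238$ is the semidirect product
$\gen{a,b}\rtimes\gen{c,t}$ in which $c$ acts as conjugation by $a$ and $t$
acts trivially.

\begin{lem}\label{lem:238}
The groups $238$ and $239$ have non-isomorphic group algebras over $F$.
\end{lem}

\begin{proof}
Consider the following property: for every $x\in\Delta$ there is $y\in\Delta$
with $x^2\equiv xy+yx$ modulo $\Delta^3$. It holds for the quaternion group
$\gen{a,b}$. Indeed, if $\bar x=\alpha\bar a+\beta\bar b$, take
$\bar y=\beta\bar a+(\alpha+\beta)\bar b$. Then both sides are congruent to
$(\alpha^2+\alpha\beta+\beta^2)(1+a^2)$. Adding the solutions for the two
commuting factors shows that the property holds for $239$.

The property passes to quotient groups. In the quotient of $238$ by $\gen t$,
the element $x=1+ac$ is central and $x^2=1+a^2$. This quotient has Frattini
subgroup $\gen{a^2}$ of order $2$. Jennings' formula
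$G\cap(1+\Delta^3)=[\Phi,G]\Phi^2$ \cite{Jennings} shows that
$x^2\notin\Delta^3$ there. So the property fails for $238$.
\end{proof}

The other four groups have the form $\gen{M,t}$, where
$M=\gen a\times\gen b\times\gen c$ has index $2$:
\[
\begin{array}{cccccc}
\toprule
 G&\text{orders of }a,b,c&a^t&b^t&c^t&t^2\\
\midrule
 65 &4,4,2&a^{-1} &b^{-1}&c   &c\\
 70 &4,4,2&a^{-1}c&b^{-1}&c   &a^2\\
 104&4,4,2&a^{-1} &b     &b^2c&b\\
 105&8,2,2&ac     &a^4b  &c   &c\\
\bottomrule
\end{array}
\]

\begin{lem}\label{lem:65}
The groups $65$ and $70$ have non-isomorphic group algebras over $F$, and so do
the groups $104$ and $105$.
\end{lem}

\begin{proof}
In each case $Z(G)=\Phi$. The sum of a non-central class lies in $\Delta^2$,
because the class has even length and lies in one coset of $\Phi$. Hence
$Z(A)\subseteq F+\Delta^2$.

Let $X$ be the set of all $x\in\Delta$ which commute with some $y\in\Delta$
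such that $\bar x$ and $\bar y$ are linearly independent. By
Lemma~\ref{lem:key}(1), every $x\in X$ satisfies $x(G\setminus M)=0$, and
therefore also $x(M)=0$.

In the group $65$, the coset $g^2G'$ depends only on whether $g\in M$. So
\eqref{eq:square} gives $x^2\in[A,A]A$ for all $x\in X$. In the group $104$,
the element $g^4$ depends only on whether $g\in M$. So \eqref{eq:fourth} gives
$x^4\in[A,A]$ for all $x\in X$.

For $70$ and $105$ we have $1+a\in X$, as witnessed by $1+b$. For $70$ the
square $1+a^2$ is not in $[A,A]A$, since $a^2\notin G'=\gen{a^2c,b^2}$. For
$105$ the fourth power $1+a^4$ is not in $[A,A]$.
\end{proof}

\subsection{Central extensions of \texorpdfstring{$D_8\times C_2$}{D8 x C2}}

Each remaining group is generated by elements $s,t,u$ and a central four-group
$Z=\gen z\times\gen w$. The relations are $(st)^4=z$ and the values of the five
squares shown in Table~\ref{tbl:family}. Thus $G/Z\cong D_8\times C_2$. The
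group can be built from $\gen{st}\times\gen w\cong C_8\times C_2$ by adjoining
first $t$ and then $u$. The last two columns of the table are invariants which
we define below.

\begin{table}[ht]
\caption{The last five sets.}\label{tbl:family}
$\begin{array}{c@{\qquad}ccccc@{\qquad}c@{\qquad}cl}
\toprule
 G&s^2&t^2&u^2&(su)^2&(tu)^2&[s,u]&n&P\\
\midrule
 142&1&z &w &w &z &1&3&\\
 155&1&w &w &w &w &1&1&V\\
 157&1&wz&w &w &wz&1&1&\gen{\bar s,\bar u}\\
 159&1&w &wz&wz&wz&1&1&\gen{\bar s,\bar t}\\
\midrule
 143&z&z &w &wz&z &1&3&\\
 156&z&w &w &wz&w &1&1&\gen{\bar t,\bar u}\\
 158&z&wz&w &wz&wz&1&1&\gen{\bar s+\bar t,\bar u}\\
 160&z&w &wz&w &wz&1&1&\gen{\bar s+\bar u,\bar t}\\
\midrule
 167&1&w &w &1 &w &w&2&\\
 173&1&z &w &1 &z &w&4&\gen{\bar s,\bar u}\\
 176&1&1 &wz&z &z &w&4&\gen{\bar s,\bar t}\\
\midrule
 168&z&w &w &z &w &w&2&\\
 175&z&z &w &z &z &w&4&\\
 179&w&wz&w &w &wz&w&0&\gen{\bar u}\\
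 180&w&w &wz&wz&wz&w&0&\gen{\bar s+\bar t}\\
 181&w&w &w &w &w &w&0&\gen{\bar s+\bar t,\bar u}\\
\midrule
 172&w&z &w &wz&z &wz&2&\\
 182&w&w &w &wz&w &wz&0&\\
\bottomrule
\end{array}$
\end{table}

We have $[s,u]=s^2u^2(su)^2$, and $[t,u]=t^2u^2(tu)^2=w$ in every row. The
element $c=(st)^2$ has square $z$, commutes with $u$, and is inverted by $s$
and $t$. Moreover $[s,t]\in cZ$. Hence
\[
 G'=\Phi=\gen c\times\gen w .
\]
The subgroup $M=\gen{st,u}\Phi$ has index $2$, and $M'=\gen{[s,u]w}$. Elements
outside $M$ invert $\Phi$, so squaring is constant on each of $s\Phi$, $t\Phi$,
$su\Phi$ and $tu\Phi$. The elements of $st\Phi$ and $stu\Phi$ have their
squares in $cZ$.

\begin{lem}\label{lem:fourth}
If $y\in\Delta$ and $\bar y=\alpha\bar s+\beta\bar t+\gamma\bar u$, then
$y^4\in(1+z)(\alpha^2\beta^2+\Delta)$.
\end{lem}

\begin{proof}
Put $C=1+c$ and $W=1+w$. The kernel of $A\to F[G/\Phi]$ is $CA+WA$. It contains
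$[A,A]$ and $y^2$, say $y^2=Cp+Wq$. Now $W$ is central with $W^2=0$, while $C$
is central modulo $(1+z)A$ with $C^2=1+z$. Hence
\[
 y^4\equiv C^2p^2+WC(pq+qp)\equiv(1+z)p^2 \pmod{(1+z)\Delta}.
\]
Represent $G$ by $3\times3$ matrices, with $s\mapsto1+E_{12}$,
$t\mapsto1+E_{23}$ and $u,z,w\mapsto1$. Then $y^2\mapsto\alpha\beta E_{13}$,
$C\mapsto E_{13}$ and $W\mapsto0$. So $p$ has augmentation $\alpha\beta$.
\end{proof}

This lemma has two consequences for an isomorphism between the group algebras
of two groups in the table.

First, the isomorphism preserves $I=(1+z)A$, which is the ideal generated by
the fourth powers of the elements of $\Delta$. Since $A/I\cong F[G/\gen z]$,
the known case of order $32$ \cite[Lemma~3.7]{NS} shows that $G/\gen z$ is
determined. Let $n$ be the number of the five squares in the table which lie in
$\gen z$. In $G/\gen z$ squaring is constant on the cosets of $\Phi/\gen z$, so
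the equation $g^2=1$ has $4(n+1)$ solutions there. Hence $n$ is an invariant.

Second, $y^4\in I\Delta$ if and only if $\bar y$ lies in one of the planes
\[
 V_s=\gen{\bar s,\bar u},\qquad V_t=\gen{\bar t,\bar u}.
\]
So the isomorphism preserves the unordered pair $\{V_s,V_t\}$. Call
$x\in\Delta$ \emph{admissible} if $x^2$ is central and $\bar x$ lies in exactly
one of these planes. Let $E$ be the linear span of the admissible elements, and
put
\[
 P=\{\bar x\mid x\in E,\ x^2\in[A,A]\}\subseteq V .
\]
Then the isomorphism also preserves $P$. The next lemma computes $P$ from the
table.

\begin{lem}\label{lem:P}
Let $T=\{1,s,t,su,tu\}$ if $[s,u]=w$, and let $T=\{1,s,t,su,tu,u\}$ if
$[s,u]=1$. Then $P$ is the span of the vectors $\bar g+\bar h$ with $g,h\in T$
and $g^2=h^2$.
\end{lem}

\begin{proof}
By \eqref{eq:square}, $P$ is a subspace. The elements $1+s$, $1+t$, $1+su$ and
$1+tu$ are admissible, and so is $s+u$ if $[s,u]=1$. Thus $g+h\in E$ for all
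$g,h\in T$. If $g^2=h^2$, then $(g+h)^2=gh+hg$, and so $\bar g+\bar h\in P$.

For the converse, put $B_g=gZ$ for $g\in T\cap M$ and $B_g=g\Phi$ for
$g\in T\setminus M$. Then $G$ is partitioned into the sets $B_g$ and the sets
\begin{equation}\label{eq:rest}
 cZ,\quad ucZ,\quad st\Phi,\quad stu\Phi,\quad
 \text{and also $uZ$ if $[s,u]=w$.}
\end{equation}
We claim that $x(S)=0$ for every $x\in E$ and every $S$ in \eqref{eq:rest}. We
may assume that $x$ is admissible. If
$\bar x=\alpha\bar s+\beta\bar t+\gamma\bar u$, then exactly one of $\alpha$
and $\beta$ is zero, so $x(G\setminus M)=\alpha+\beta\neq0$.

Conjugation by $t$ multiplies the elements of $cZ$, $ucZ$ and $uZ$ by $z$, $wz$
and $w$, respectively. It multiplies those of $st\Phi$ and $stu\Phi$ by
elements of $cZ$. So the image of $S$ in $G/M'$ is a union of non-central
classes in one coset of the derived subgroup. There are two cases.
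\begin{itemize}
\item If $[s,u]=w$, then $M'=1$ and $4$ divides $|S|$.
\item If $[s,u]=1$, then $M'=\gen w$. The images of $st\Phi$ and $stu\Phi$ have
four elements. The cosets of $G'$ containing $cZ$ and $ucZ$ contain $1$ and
$u$, which are central modulo $M'$.
\end{itemize}
In both cases Lemma~\ref{lem:key}(2) proves the claim.

Now let $x\in E$ with $x^2\in[A,A]$. Each part of the partition lies in a coset
of $\Phi$, and $\sqrt{\{v\}}$ is a union of parts for each $v\in Z$. The claim
and \eqref{eq:square} therefore give
\[
 \bar x=\sum_{g\in T}x(B_g)\bar g
 \qquad\text{and}\qquad
 \sum_{g\in T,\ g^2=v}x(B_g)=0\quad(v\in Z).
\]
So $\bar x$ lies in the stated span.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Comparing dimensions gives $|H|=|G|$. By Appendix~\ref{sec:data}, we may assume
that $G$ and $H$ lie in the same set of \eqref{eq:sets}. Lemmas~\ref{lem:13},
\ref{lem:238} and~\ref{lem:65} deal with the first four sets. The other five
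are the blocks of Table~\ref{tbl:family}. Whenever two groups in a block have
the same $n$, the table shows their spaces $P$, as given by Lemma~\ref{lem:P}.
The two spaces differ in their dimension, or in whether they contain the line
$V_s\cap V_t=\gen{\bar u}$, or in whether they belong to $\{V_s,V_t\}$. Hence
$G\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $2$ is not a unit, $R$ has a residue field $F$ of characteristic $2$.
Tensoring $RG\cong RH$ with $F$ gives $FG\cong FH$, and
Proposition~\ref{prop:field} applies.
\end{proof}

We close with the relation of these arguments to earlier work. Formula
\eqref{eq:square} underlies K\"ulshammer's invariants \cite{Kuelshammer}.
Kernels of power maps were used to separate group algebras by Passman
\cite{Passman}, and over larger fields in \cite{Drensky,GM,Dihedral,KS}.
Lemma~\ref{lem:238} is an argument of this kind. Central elements are used to
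restrict the possible images of generators in \cite{Dihedral}. Recognizing
$F[G/\Phi(G')]$ as a canonical quotient of $FG$ goes back, for cyclic $G'$, to
Bagi\'nski \cite{Baginski}; see also \cite[Section~3.1]{AllFields}.

The pairs which \cite{Geometric} separates only modulo $\Delta^8$ are all
covered by Lemma~\ref{lem:P}. In \cite{HS,Geometric} such pairs are approached
through maps to the algebra of a suitable quotient group, which must be
followed down a filtration. Lemma~\ref{lem:key} avoids this, because it
extracts linear conditions from the centrality of $x^2$ in one step.

\appendix
\section{Data for groups of order 64}\label{sec:data}

This appendix reduces Proposition~\ref{prop:field} to the sets \eqref{eq:sets}.
The lists of identifiers and the numerical values are taken from
\cite[Appendix~A]{Geometric}. We have sorted them so that the reduction can be
read off directly.

\subsection*{Known classes}
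A finite $2$-group $G$ in one of the following classes is determined, among all
groups, by $FG$ for every field $F$ of characteristic $2$. Items (1)--(7) are
collected or proved in \cite[Theorems 2.1, 3.6 and 3.9]{AllFields}. After each
class we list the groups of order $64$ which it removes.
\begin{enumerate}
\item $|G|\le32$; see \cite[Lemma~3.7]{NS} for order $32$.
\item $|G:Z(G)|\le4$ \cite{Drensky}: 1--3, 17, 26, 27, 29, 44, 50, 51, 55--59,
83--87, 103, 112, 115, 126, 183--185, 192--198, 246--248, 260--263, 267.
\item $G$ has two generators and class two: 18, 19, 28.
\item $G$ is metacyclic: 15, 16, 45--49, 52--54.
\item $G$ has class three and $|G:Z(G)|=|\Phi|=8$ \cite{MSS}: 95--97, 101,
106--108, 110, 118--120, 124.
\item $Z(G)$ is cyclic and $G/Z(G)$ is dihedral \cite{MSS}: 31, 40, 189.
\item $G$ has two generators, $G/Z(G)$ is non-abelian dihedral and $|G|<512$
\cite{Dihedral}: 6, 7, 20--22, 38, 39.
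\item $|G|=64$ and $G$ has a direct factor of order $2$: 90, 92, 93, 186--188,
202--205, 207--209, 211, 212, 250--255, 264, 265.
\end{enumerate}
Item (8) follows from (1), because $FG$ determines both a maximal elementary
abelian direct factor of $G$ and the group algebra of its complement
\cite[Theorem~4.1]{MSS}. These lists remove $100$ of the $267$ groups.

\subsection*{Known invariants}
Let $d(K)$ denote the minimal number of generators of a group $K$. The
following numbers do not depend on $F$ and are determined by $FG$. The sums run
over representatives of the conjugacy classes.
\begin{itemize}
\item $d=d(G)=\dim V$.
\item $h_1=\dim\mathrm{HH}^1(FG)=\sum_gd(C_G(g))$
\cite[Proposition~2.8]{AllFields}.
\item $k=(k_0,k_1,k_2)$, where $k_i$ counts the conjugacy classes of $2^i$-th
powers (K\"ulshammer; see \cite[Proposition~2.7]{AllFields}).
\item $[e_1,e_2,\dots]$, where $e_i$ counts the conjugacy classes of maximal
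elementary abelian subgroups of rank $i$ (Quillen; see
\cite[Proposition~2.8]{AllFields}).
\item $b_2=\dim\mathrm H^2(G,F)=\dim\operatorname{Ext}^2_{FG}(F,F)$.
\item $h_2=\dim\mathrm{HH}^2(FG)=\sum_g\dim\mathrm H^2(C_G(g),F)$.
\item $\omega=d(\sqrt{G'})$ (Garc\'ia-Lucas; see
\cite[Theorem~2.3 and Proposition~2.4]{AllFields}).
\end{itemize}

Of the $167$ groups left, only $266$ has $d>4$. The following ones, written as
$G{:}h_1$, are singled out by $d$ and $h_1$ alone.
\begin{itemize}
\item $d=2$: 37:23, 36:24, 32:31, 10:39, 9:43, 8:44, 4:52, 24:54, 23:62.
\item $d=3$: 191:32, 190:34, 149:41, 150:42, 138:47, 111:54, 131:55, 109:58,
148:62, 146:63, 75:70, 73:72, 116:78, 89:80, 69:86, 67:98, 60:108.
\item $d=4$: 245:46, 244:52, 222:60, 241:61, 225:62, 223:64, 220:66, 237:72,
232:77, 215:78, 228:82, 210:88, 226:90, 213:92, 206:100.
\end{itemize}
The others appear below. Two groups in the same row differ in a displayed
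value, unless they lie in the same bold set. The bold sets are those of
\eqref{eq:sets}.

{\small
\begin{longtable}{ccp{0.8\textwidth}}
\toprule
$d$&$h_1$&groups, with $(k_0,k_1,k_2)$, $[e_1,e_2,\dots]$ and other values as needed\\
\midrule
\endhead
2&27&35 (13,5,1); 43 (16,6,3)\\
 &28&33 (13,5,2); 34 (13,5,1)\\
 &29&41 [0,2]; 42 [0,0,1]\\
 &38&11 (19,8,3); \textbf{\{13, 14\}} (19,6,3)\\
 &40&12 (19,6,3); 30 (22,8,4)\\
 &50&5 (22,7,2); 25 (22,6,2)\\
\midrule
3&36&154 (16,4,2); \textbf{\{172, 182\}} (16,6,2)\\
 &37&152 (16,4,2); 170 (16,6,2) $b_2=4$; 178 (16,6,2) $b_2=5$\\
 &38&153 (16,4,2); 171 (16,6,2)\\
 &39&136 [0,0,4]; 137 [0,3]; 177 [0,0,3]\\
 &40&134 [0,0,5]; 135 [0,2,1]; 151 [0,0,1]\\
 &44&\textbf{\{143, 156, 158, 160\}}\\
 &45&139 (16,5,1); 145 (19,5,2); 166 (19,6,2)\\
 &46&141 (19,5,2); 163 (19,6,2)\\
 &48&\textbf{\{142, 155, 157, 159\}} (19,5,2);
     \textbf{\{168, 175, 179, 180, 181\}} (22,6,2)\\
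 &49&144 (19,5,2) [0,0,2]; 165 (19,5,2) [0,0,1]; 164 (19,6,2); 169 (22,6,2)\\
 &50&140 (19,5,2) [0,0,3]; 161 (19,5,2) [0,0,2]; 162 (19,6,2);
     \textbf{\{167, 173, 176\}} (22,6,2)\\
 &51&132 [0,0,1]; 133 [0,0,2]\\
 &52&122 [0,1]; 125 [0,3]; 129 [0,0,2]; 130 [0,0,3]; 174 [0,0,4]\\
 &56&121 (22,6,2); 128 (19,5,2)\\
 &60&91 (22,4,1); 94 (22,4,2); 100 (22,5,2) [0,0,1]; 102 (22,5,2) [0,0,2];
     123 (22,6,2)\\
 &64&98 (22,4,2) [0,0,2]; 147 (22,4,2) [0,0,3]; 99 (22,5,2); 127 (28,8,2)\\
 &66&76 (22,5,1) $b_2=6$; 79 (22,5,1) $b_2=5$; 81 (22,6,1); 82 (22,8,1);
     114 (28,8,2)\\
 &68&74 (22,5,1) $b_2=7$; 80 (22,5,1) $b_2=6$; 77 (22,4,1); 78 (22,6,1);
     117 (28,8,2)\\
 &76&\textbf{\{104, 105\}} (28,6,2); 113 (28,8,2)\\
 &84&\textbf{\{65, 70\}} (28,5,1) $\omega=3$; 72 (28,5,1) $\omega=4$;
     63 (28,6,1) $b_2=6$; 68 (28,6,1) $b_2=5$; 64 (28,8,1)\\
 &88&71 (28,5,1); 88 (28,6,2)\\
 &96&61 (28,4,1); 62 (28,6,1); 66 (28,5,1)\\
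\midrule
4&58&242 [0,0,0,2]; 243 [0,0,4]\\
 &65&257 [0,0,6]; 258 [0,1,3]; 259 [0,5]\\
 &68&219 [0,0,2,1]; 221 [0,0,5]\\
 &70&217 (22,4,1); 224 (22,3,1); 256 (22,3,2); \textbf{\{238, 239\}} (25,4,1)\\
 &74&216 (22,4,1); 218 (22,3,1); 233 (25,4,1) [0,0,2];
     236 (25,4,1) [0,0,4] $h_2=135$; 240 (25,4,1) [0,0,4] $h_2=139$\\
 &76&234 [0,0,4]; 235 [0,0,2]\\
 &80&229 [0,0,4]; 230 [0,0,2]; 231 [0,0,6]\\
 &84&214 (28,4,1); 227 (25,4,1)\\
 &108&199 (34,4,1) [0,0,2]; 200 (34,4,1) [0,0,1]; 201 (34,4,1) [0,0,3];
     249 (34,4,2)\\
\bottomrule
\end{longtable}}

\subsection*{The presentations}
Each group presented in Sections~\ref{sec:illustration} and~\ref{sec:64} has
non-cyclic derived subgroup and satisfies $Z(G)\le\Phi$. So it lies in none of
the classes (1)--(8). Listing its conjugacy classes gives the following values,
where $h_1$ is written as a sum of terms
$(\text{number of classes})\cdot d(C_G(g))$.
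\[
\begin{array}{lcll}
\toprule
\text{presentations}&d&h_1&k\\
\midrule
13,14&2&19\cdot2=38&(19,6,3)\\
238,239&4&4\cdot4+12\cdot3+9\cdot2=70&(25,4,1)\\
65,70&3&28\cdot3=84&(28,5,1),\ \omega=3\\
104,105&3&20\cdot3+8\cdot2=76&(28,6,2)\\
142,155,157,159&3&10\cdot3+9\cdot2=48&(19,5,2)\\
143,156,158,160&3&6\cdot3+13\cdot2=44&(19,5,2)\\
167,173,176&3&6\cdot3+16\cdot2=50&(22,6,2)\\
168,175,179,180,181&3&4\cdot3+18\cdot2=48&(22,6,2)\\
172,182&3&4\cdot3+12\cdot2=36&(16,6,2)\\
\bottomrule
\end{array}
\]
In the last five rows, the classes with $d(C_G(g))=3$ are the central ones,
together with those in $uZ\cup s\Phi\cup su\Phi$ for the first of these rows,
those in $uZ$ for the second, and the two classes of non-central involutions
for the third.

So each presented group lies in the intended bold set. We have shown that the
groups presented for one set are pairwise non-isomorphic, and hence they
exhaust it. The numbering within a set plays no role in the proof.

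\begin{thebibliography}{99}

\bibitem{Baginski} C.~Bagi\'nski, The isomorphism question for modular group
algebras of metacyclic $p$-groups, \emph{Proc. Amer. Math. Soc.} 104 (1988),
39--42.

\bibitem{Brauer} R.~Brauer, Zur Darstellungstheorie der Gruppen endlicher
Ordnung, \emph{Math. Z.} 63 (1956), 406--444.

\bibitem{Drensky} V.~Drensky, The isomorphism problem for modular group
algebras of groups with large centres, \emph{Contemp. Math.} 93 (1989),
145--153.

\bibitem{Eick} B.~Eick, Computing automorphism groups and testing isomorphisms
for modular group algebras, \emph{J. Algebra} 320 (2008), 3895--3910.

\bibitem{GM} D.~Garc\'ia-Lucas and L.~Margolis, On the modular isomorphism
problem for groups of nilpotency class $2$ with cyclic center,
\emph{Forum Math.} 36 (2024).

\bibitem{GMR} D.~Garc\'ia-Lucas, L.~Margolis and \'A.~del R\'io, Non-isomorphic
$2$-groups with isomorphic modular group algebras, \emph{J. Reine Angew. Math.}
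783 (2022), 269--274.

\bibitem{HS} M.~Hertweck and M.~Soriano, On the modular isomorphism problem:
groups of order $2^6$, \emph{Contemp. Math.} 420 (2006), 177--213.

\bibitem{Jennings} S.~A.~Jennings, The structure of the group ring of a
$p$-group over a modular field, \emph{Trans. Amer. Math. Soc.} 50 (1941),
175--185.

\bibitem{KS} C.-C.~Kao and W.-L.~Sun, Rational point counts arising in the
modular isomorphism problem, arXiv:2611.38589.

\bibitem{Kuelshammer} B.~K\"ulshammer, Bemerkungen \"uber die Gruppenalgebra
als symmetrische Algebra, II, \emph{J. Algebra} 75 (1982), 59--69.

\bibitem{Dihedral} L.~Margolis and T.~Sakurai, Identification of non-isomorphic
$2$-groups with dihedral central quotient and isomorphic modular group
algebras, \emph{Rev. Mat. Iberoam.} 41 (2025), 1973--2002.

\bibitem{AllFields} L.~Margolis and T.~Sakurai, The Modular Isomorphism Problem
over all fields, \emph{S\~ao Paulo J. Math. Sci.}; arXiv:2505.05902.

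\bibitem{Geometric} L.~Margolis and T.~Sakurai, Geometric approach to the
modular isomorphism problem: groups of order $64$, arXiv:2603.18220.

\bibitem{MSS} L.~Margolis, T.~Sakurai and M.~Stanojkovski, Abelian invariants
and a reduction theorem for the modular isomorphism problem, \emph{J. Algebra}
636 (2023); arXiv:2110.10025.

\bibitem{NS} G.~Navarro and B.~Sambale, On the blockwise modular isomorphism
problem, \emph{Manuscripta Math.} 157 (2018), 263--278.

\bibitem{Passman} D.~S.~Passman, The group algebras of groups of order $p^4$
over a modular field, \emph{Michigan Math. J.} 12 (1965), 405--415.

\bibitem{Wursthorn} M.~Wursthorn, Isomorphisms of modular group algebras: an
algorithm and its application to groups of order $2^6$,
\emph{J. Symbolic Comput.} 15 (1993), 211--227.

\end{thebibliography}

\end{document}
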